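\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage,times}
\usepackage[small,compact]{titlesec}
\usepackage[small,it]{caption}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\wall}[4]{%
  \foreach \y in {#3,...,#4}{\draw[gray] (#1,\y)--(#2,\y);
     \node at (#1-0.6,\y) {\tiny $\y$};}
  \foreach \x in {#1,...,#2}{\node at (\x,#3-0.5) {\tiny $\x$};
     \foreach \y in {#3,...,#4}{\fill[gray] (\x,\y) circle (0.06);
        \ifnum\y<#4\relax\ifodd\numexpr\x+\y\relax\else
           \draw[gray] (\x,\y)--++(0,1);\fi\fi}}}
\newcommand{\blk}[1]{\foreach \x/\y in {#1}{\fill (\x,\y) circle (0.18);}}
\newcommand{\wht}[1]{\foreach \x/\y in {#1}{\draw[fill=white] (\x,\y) circle (0.18);}}

\begin{document}

\title{\Large A Discharging Argument by Hand for Identifying Codes in the Hexagonal Grid}
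\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Discharging turns local information about a set of vertices into a bound on its density.
Stolee used a computer-generated discharging argument to show that every identifying code in the hexagonal grid has density at least $\frac{23}{55}\approx 0.418182$.
We prove the same bound without a computer.
The proof has eight rules with integer values.
The first two rules confine the deficit outside the code to one kind of face, and the others pay for those faces.
\end{abstract}

\section{Introduction}

Lower bounds on the density of codes in grids are usually proved by discharging.
As the bound approaches the optimum, the case analysis tends to grow until it is handed to a computer.
We show that the best known bound for identifying codes in the hexagonal grid can still be proved by hand in a few pages.

Let $G$ be the infinite hexagonal grid, and let $N[v]$ consist of a vertex $v$ and its three neighbors.
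Following Karpovsky, Chakrabarty, and Levitin~\cite{KCL}, call $X\subseteq V(G)$ an \emph{identifying code} if the sets $N[v]\cap X$, for $v\in V(G)$, are nonempty and pairwise distinct.
With $B_k$ the ball of radius $k$ about a fixed vertex, the \emph{density} of $X$ is
\[
  \delta(X)=\limsup_{k\to\infty}\frac{|X\cap B_k|}{|B_k|}.
\]
The least possible density is not known, and Table~\ref{tab:bounds} lists the successive bounds.
The strongest lower bound is the following.

\begin{theorem}[Stolee~\cite{Stolee}]\label{thm:main}
Every identifying code $X$ in the hexagonal grid has $\delta(X)\geq\frac{23}{55}$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|r|c|c|}
\hline
 & Lower bound & Upper bound\\ \hline
Karpovsky, Chakrabarty, and Levitin~\cite{KCL} & $2/5=0.4$ & $1/2=0.5$\\ \hline
Cohen, Honkala, Lobstein, and Z\'emor~\cite{CHLZ} & $16/39\approx0.410256$ & $3/7\approx0.428571$\\ \hline
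Cranston and Yu~\cite{CrY} & $12/29\approx0.413793$ & \\ \hline
Cukierman and Yu~\cite{CuY} & $5/12\approx0.416667$ & \\ \hline
Stolee~\cite{Stolee}, by computer & $23/55\approx0.418182$ & \\ \hline
Salo and T\"orm\"a~\cite{ST} & & $53/126\approx0.420635$\\ \hline
\textbf{This paper, by hand} & $23/55\approx0.418182$ & \\ \hline
\end{tabular}
\caption{\label{tab:bounds}Bounds on the least density of an identifying code in $G$.}
\end{table}

Stolee obtains his rules by solving a linear program whose constraints range over the admissible colorings of a $24$-vertex patch.
Both the rules and their verification are computer output.
We know of no other proof of Theorem~\ref{thm:main}, and some recent accounts~\cite{HJL,Sampaio} still quote $\frac5{12}$ as the established bound.
The proof of that weaker bound~\cite{CuY} rests on some twenty structural lemmas.

Our proof is self-contained, and is closest in spirit to those of Cranston and Yu~\cite{CrY} and Cukierman and Yu~\cite{CuY}.
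From them we take the division of a code into clusters, the facts in Observation~\ref{obs:basic}, the words \emph{open} and \emph{closed}, and the plan of making clusters pay for isolated elements of $X$.
Our rule R0 is a reweighting of their first rule, and the forcing behind our rule R1 appears in the proof of~\cite[Lemma~1]{CrY}.

The simplification comes from where we put the deficit.
In~\cite{CrY,CuY} it sits on the isolated elements of $X$, and one must count how many of these can lie near a cluster of each shape.
We put it on the vertices \emph{between} two isolated elements.
Such a vertex has a canonical payer directly across a face, unless that face contains three isolated elements.
These exceptional faces are rigid enough that we can name their payers too.
We can then bound the payments one vertex at a time, and only paths on three or four vertices need a closer look.

Section~\ref{sec:grid} fixes coordinates and names the configurations we need.
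Section~\ref{sec:rules} states the rules, and Section~\ref{sec:final} verifies them.

\section{Coordinates, Clusters, and Configurations}\label{sec:grid}

We draw $G$ as a brick wall on $\mathbb{Z}^2$.
The vertex $(i,j)$ is adjacent to $(i\pm1,j)$, and its third neighbor is $(i,j+1)$ if $i+j$ is even and $(i,j-1)$ if $i+j$ is odd.
We choose coordinates freely using the symmetries of $G$, including reflections.
Each path on three vertices lies on exactly one face.
Each vertex of a face has one neighbor off that face, its \emph{outer neighbor}.

Fix an identifying code $X$.
Its elements are \emph{black} and all other vertices are \emph{white}.
A black vertex is a \emph{single} if it has no black neighbor, and is \emph{clustered} otherwise.
A \emph{cluster} is a component of the graph induced by the clustered vertices.
A white vertex with one, two, or three black neighbors is \emph{private}, a \emph{link}, or a \emph{hub}, respectively.
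The black neighbor of a private vertex \emph{owns} it.
The next facts are immediate from the definition of an identifying code, and we use them without comment.

\begin{observation}\label{obs:basic}
Every white vertex has a black neighbor.
A single owns no private vertex, and a clustered vertex owns at most one.
Every cluster has at least three vertices.
\end{observation}

A black vertex with exactly one black neighbor is a \emph{leaf}, and its \emph{end face} is the face through it and its two white neighbors.
A black vertex with exactly two black neighbors is \emph{open} if it owns a private vertex and \emph{closed} if not.
A black vertex with three black neighbors is a \emph{branch vertex}.

Let $p$ be a private vertex with white neighbors $q$ and $q'$.
The \emph{target} of $p$ is the face through $q,p,q'$.
The \emph{flanks} of $p$ are the outer neighbors of $q$ and $q'$ with respect to the target.
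We call $p$ \emph{full} if both flanks are black.

\begin{figure}[ht]
\centering
\begin{tabular}{c@{\qquad}c}
\begin{tikzpicture}[scale=0.7]
\wall{-3}{4}{-1}{2}
\blk{0/1,1/2,-1/2,1/0}
\wht{0/0,-1/0,1/1,-1/1,2/1,-2/1,0/2,2/2,-2/2,3/2}
\end{tikzpicture}
&
\begin{tikzpicture}[scale=0.7]
\wall{-4}{4}{-2}{1}
\blk{-1/0,0/0,1/0,2/1,-2/1,3/-1,-3/-1,0/-2}
\wht{-1/1,0/1,1/1,2/0,-2/0,3/0,-3/0,-2/-1,-1/-1,0/-1,1/-1,2/-1}
\end{tikzpicture}
\\
(a) An exposed single at $(0,1)$ & (b) A pinched cluster\\[2ex]
\begin{tikzpicture}[scale=0.7]
\wall{-4}{3}{-1}{3}
\blk{-1/0,0/0,1/0,1/2,3/1}
\wht{-1/1,0/1,1/1,2/1,2/0,-2/0,3/0,-2/-1,-1/-1,0/-1,1/-1}
\end{tikzpicture}
&
\begin{tikzpicture}[scale=0.95]
\draw[gray] (-2,0) rectangle (2,1);
\draw[gray] (0,0)--(0,1) (-1,1)--(-1,2)--(1,2)--(1,1) (-1,0)--(-1,-1);
\foreach \x/\y in {-2/0,-2/1,2/0,2/1,-1/-1,-1/2,0/2,1/2}{\fill[gray] (\x,\y) circle (0.05);}
\blk{0/0,1/0}
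\wht{-1/0,-1/1,0/1,1/1}
\node at (0,-0.45) {$b$}; \node at (1,-0.45) {$c$}; \node at (2.3,0) {$m$};
\node at (2.3,1) {$r$}; \node at (1.35,1.35) {$q'$}; \node at (0.3,0.68) {$p$};
\node at (-1.35,1.3) {$q$}; \node at (-2.3,1) {$t$}; \node at (-2.3,0) {$s$};
\node at (-1.3,-0.35) {$n$}; \node at (-1.3,-1) {$s'$};
\node at (0,1.55) {\small target};
\end{tikzpicture}
\\
(c) A skew cluster & (d) A leaf $b$ that owns $p$
\end{tabular}
\caption{\label{fig:conf}The configurations. Small gray dots are vertices whose color is not specified.}
\end{figure}

A \emph{triangle} is a face that contains three singles.
If two triangles share a single, then they share an edge, and the white end of that edge is a hub.
Let $v$ be a single on a triangle, and suppose all three neighbors of $v$ are links.
There is one choice of coordinates in which $v=(0,1)$, the other singles of the triangle are $(\pm1,2)$, and $(1,0)$ is black.
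Then $(-1,0)$ and $(\pm2,1)$ are white.
We call $v$ \emph{exposed} if $(3,2)$ is also white; see Figure~\ref{fig:conf}(a).

We place a cluster on three vertices with its \emph{center} at $(0,0)$ and its leaves at $(\pm1,0)$.
The leaf $(\pm1,0)$ is \emph{inward} if it owns $(\pm1,-1)$ and \emph{outward} if it owns $(\pm2,0)$.
The cluster is \emph{tight} if each of its three vertices owns a private vertex.
In that case $(0,1)$ is private, with flanks $(\pm2,1)$.
Two kinds of tight clusters will receive help.

\begin{itemize}
\item A tight cluster is \emph{pinched} if $(\pm2,1)$ and $(\pm3,-1)$ are black and $(\pm3,0)$ are white; see Figure~\ref{fig:conf}(b).
Both leaves are then inward.
Hence $(0,-1)$ is private, with owner $(0,-2)$ and white flanks $(\pm2,-1)$.
\item A tight cluster is \emph{skew} if one leaf is inward and the other is outward.
We take $(-1,0)$ to be the inward leaf; see Figure~\ref{fig:conf}(c).
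Then $(1,1)$ and $(2,1)$ are private, with owners $(1,2)$ and $(3,1)$.
\end{itemize}

\section{Initial Charge and Discharging Rules}\label{sec:rules}

Every black vertex starts with charge $96$, and every white vertex with charge $-69$.

\begin{observation}\label{obs:density}
Suppose each vertex sends a bounded amount of charge over a bounded distance, after which all charges are nonnegative.
Then $\delta(X)\geq\frac{23}{55}$.
\end{observation}

\begin{proof}
The ball $B_k$ starts with charge $165|X\cap B_k|-69|B_k|$, and only $O(k)$ charge crosses its boundary.
Since $|B_k|$ grows quadratically, $|X\cap B_k|/|B_k|\geq\frac{69}{165}-O(1/k)$, and $\frac{69}{165}=\frac{23}{55}$.
\end{proof}

The first rule moves most of the charge.

\begin{itemize}
\item[\textbf{R0.}] Each black vertex pays $32$ to each white neighbor.
Each clustered vertex pays a further $37$ to its private vertex, if it has one, and a further $5$ to each adjacent link.
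\end{itemize}

After R0, singles and private vertices have charge $0$, hubs have $27$, and a link with $j$ clustered neighbors has $5(j-1)$.
A clustered vertex has the charge below, plus $5$ for each adjacent hub.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
leaf with a private vertex & other leaf & open & closed & branch vertex\\ \hline
$-10$ & $22$ & $27$ & $59$ & $96$\\ \hline
\end{tabular}
\end{center}
So the only white vertices in deficit are the links between two singles.
Rule R1 pays those that are not on triangles.
A triangle needs at most $15$, and R2--R5 supply this, typically as $13+2$.
A tight cluster may have only $7$ to spend, so R6 and R7 repay those that could be overdrawn.

\begin{itemize}
\item[\textbf{R1.}] Suppose $z$ lies between two singles on a face that is not a triangle, and $u$ is opposite $z$ on that face.
Then $z$ receives $5$ from $u$ if $u$ is black, and from the owner of $u$ if $u$ is white.

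\item[\textbf{R2.}] If the target of a full private vertex $p$ has exactly one black vertex, then the owner of $p$ pays $5$ to that vertex.

\item[\textbf{R3.}] If a triangle contains a hub, then one of its hubs pays $5$ to each of its links.
Also, each hub pays $13$ to each adjacent single with which it shares no triangle.

\item[\textbf{R4.}] If $v,e,x,y$ are consecutive on a face, $v$ is a single, and $x,y$ are black, then $x$ pays $2$ to $v$.

\item[\textbf{R5.}] An exposed single is paid according to the first line that applies, if any.

\begin{tabular}{lp{2.9in}l}
(a) & $(1,-1)$, $(-2,-1)$ black and $(-1,-1)$ white: & $(-2,0)$ pays $13$.\\
(b) & $(2,0)$, $(3,1)$, $(1,-1)$ black: & $(1,0)$ pays $11$.\\
(c) & $(2,0)$, $(3,1)$ black: & $(2,0)$ pays $11$.\\
(d) & $(2,0)$ white and $(3,0)$ black: & $(3,1)$ pays $13$.\\
(e) & $(2,0)$, $(3,0)$ white: & $(1,0)$ pays $13$.
\end{tabular}

\item[\textbf{R6.}] A pinched cluster receives $2$ from $(0,-2)$.

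\item[\textbf{R7.}] A skew cluster is paid according to the first line that applies.

\begin{tabular}{lp{2.4in}l}
(a) & $(-2,1)$ clustered: & $(-2,1)$ pays $3$, and $(-2,0)$ pays a \emph{toll} of $5$.\\
(b) & $(0,2)$ white: & $(1,2)$ pays $10$ if $(-2,1)$ is black, else $12$.\\
(c) & $(-2,1)$ a single: & $(-1,2)$ pays $10$.\\
(d) & $(-3,1)$ a leaf, and the vertex opposite it on its end face clustered: & $(-3,1)$ pays $12$.\\
(e) & otherwise: & $(-3,1)$ pays $5$, and $(-2,2)$ pays a \emph{toll} of $5$.
\end{tabular}
\end{itemize}

We now identify the payers.

\emph{Rule R1.}
Both neighbors of $u$ on the face are white and adjacent to singles, so neither is private.
Thus a black $u$ is a leaf with no private vertex, and a white $u$ is private and full.

\emph{Rule R5.}
In (a), the vertex $(-1,0)$ is private and its owner $(-2,0)$ is a leaf.
In (b) and (c), the payer is closed and its white neighbor is a link; in (c) this holds because $(1,0)$ is a leaf, which forces $(3,0)$ to be black.
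In (d) and (e), the vertex $(2,1)$ is private and its owner $(3,1)$ is a leaf.
In (e), the payer $(1,0)$ is a leaf that owns $(2,0)$.

\emph{Rule R7.}
In (a), the payer $(-2,1)$ is a leaf.
In (b)--(e), the vertex $(-1,2)$ is black, since $(-1,1)$ has a black neighbor and is not owned by a single.
In (b), the payer is a leaf that owns $(1,1)$; if it pays $12$, then $(-1,2)$ owns $(-1,1)$ and so is clustered.
In (c)--(e), the vertices $(-1,2),(0,2),(1,2)$ are all black.
In (c), the payer is adjacent to the link $(-1,1)$, so it is a leaf or closed.
In (d) and (e), the vertex $(-2,1)$ is private with owner $(-3,1)$.
It is full: its flanks are $(-1,2)$ and $(-3,0)$, and the latter is black because $(-2,0)$ is not private.
In (e), the vertex $(-3,2)$ is black, since otherwise (d) would apply.

\emph{Tolls.}
A vertex that pays a toll lies between two clustered vertices on a face, and is opposite a private vertex there.
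That private vertex is $(0,1)$ in R7a, where it is not full, and $(-2,1)$ in R7e, where it is full.
So the face determines the recipient, and a vertex pays at most one toll for each such face.
If a black vertex pays a toll, then neither of its neighbors on that face is a leaf, and its cluster has at least six vertices.

\section{The Final Charges}\label{sec:final}

We show that after R0--R7, local sharing makes every charge nonnegative.

\subsection{White vertices and singles}

Private vertices stay at $0$, and singles pay nothing after R0.

\begin{lemma}\label{lem:one}
If a face has exactly one black vertex, then that vertex receives at least $5$ through this face by R2.
If it is a single, then it receives $15$.
\end{lemma}

\begin{proof}
Let the face be $b,w_1,\dots,w_5$, with $b$ black.
Then $w_2,w_3,w_4$ are private with black outer neighbors, so $w_3$ is full.
If $b$ is a single, then $w_1$ and $w_5$ also have black outer neighbors, so $w_2$ and $w_4$ are full.
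\end{proof}

\begin{lemma}\label{lem:exposed}
Each exposed single brings at least $13$ to the singles of its triangle, and different exposed singles do so by different payments.
\end{lemma}

\begin{proof}
In R5a, R5d, and R5e the exposed single receives $13$.
In R5b and R5c it receives $11$, and $2$ more from $(1,0)$ by R4.
If no line of R5 applies, then $(3,1)$ is white.
The single $(1,2)$ is then the only black vertex of the face through $(1,1),(2,1),(3,1)$, and it receives $15$ through this face.
The face and the triangle together determine the exposed single.
\end{proof}

\begin{lemma}\label{lem:white}
The singles can bring all white vertices to nonnegative charge, by transfers within triangles, while staying nonnegative themselves.
\end{lemma}

\begin{proof}
\emph{Links.}
A link pays at most one toll, and only if it has two clustered neighbors, in which case it had charge $5$.
A link between two singles is brought to $0$ by R1 or R3, unless it lies on a triangle $T$ with three links.
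The singles of $T$ lie on no other triangle, so it suffices to show that they receive $15$ in total.

For an edge $vz$ of $T$, with $v$ a single, let $x(v,z)$ be the vertex opposite $z$ on the other face through $vz$.
\emph{Mark} the edge $vz$ if $x(v,z)$ is black.
For fixed $v$, the two vertices $x(v,z)$ are the remaining neighbors of the outer neighbor of $v$.
So $v$ is on one marked edge if its outer neighbor is a link, and on two if it is a hub.
In the first case, $v$ is exposed exactly when the link on its marked edge is on no other marked edge.

Suppose a link $z$ is on two marked edges $vz$ and $v'z$.
The outer neighbor of $z$ is white and has a black neighbor, which is adjacent to $x(v,z)$ or $x(v',z)$.
So one of these two vertices pays $2$ to a single of $T$ by R4.

If some single of $T$ is adjacent to a hub, then it receives $13$ by R3.
At least four edges are marked, so some link is on two of them, and the total is at least $13+2$.
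Otherwise exactly three edges are marked, and the three links are on $1,1,1$ or on $2,1,0$ of them.
By Lemma~\ref{lem:exposed}, the total is at least $39$ or $13+2$, respectively.

\emph{Hubs.}
A hub adjacent to $0$, $1$, or $2$ singles ends with at least $27-15$, $27-5-13$, or $27-26$, respectively.
Suppose a hub $h$ is adjacent to three singles and lies on $k$ triangles.
It receives $5(3-k)$ by R1.
For $k=0,1,2,3$ it pays at most $39,23,20,30$, so it ends with at least $3,14,12,-3$.

Thus $h$ is negative only if it lies on three triangles whose other white vertices are all links.
Let $v$ be opposite $h$ on one of them.
If the outer neighbor of $v$ is a hub, then $v$ receives $13$ by R3.
Otherwise all neighbors of $v$ are links, and in the coordinates of $v$ we have $h=(0,2)$.
The vertex $(2,2)$ is a link on another triangle at $h$, so $(3,2)$ is white and $v$ is exposed.
In either case the singles of the three triangles receive at least $13$.
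They lie on no other triangle, so they can give $3$ to $h$.
\end{proof}

\subsection{Clustered vertices}

The owner of a private vertex $p$ pays under R1, R2, R7d, or R7e only if $p$ is full.
The black vertices of the target of $p$ are two nonadjacent vertices in R1, one vertex in R2, and two adjacent vertices in R7d and R7e.
In each case the target determines the recipient.
So the owner makes \emph{at most one} of these payments, which we call its \emph{target payment}.
Tolls are counted separately.

\begin{lemma}\label{lem:inner}
Apart from tolls, the following bounds hold after R0--R7.
\begin{itemize}
\item[(a)] An open vertex pays at most $5$ after R0 if its private vertex is full, at most $2$ if both flanks are white, and nothing otherwise. So it keeps at least $22$. A branch vertex keeps $96$.
\item[(b)] A closed vertex keeps at least $35$. It keeps at least $46$ if it does not pay under R5b, and at least $60$ if it is adjacent to a hub.
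\item[(c)] A leaf with no private vertex keeps at least $-3$, and at least $5$ if its cluster has three vertices.
\end{itemize}
\end{lemma}

\begin{proof}
(a) An open vertex can only make a target payment of $5$ or pay under R6.
A branch vertex pays only tolls.

(b) Next to a hub, a closed vertex has $64$ and pays only under R4, at most twice.
Next to a link, it has $59$ and pays at most once under each of R4, R5b, R5c, and R7c.
The last two exclude each other, since the white neighbor of the link is a link in R5c and is private in R7c.
So it pays at most $2+11+11$, and at most $2+11$ without R5b.

(c) The leaf has at least $22$.
It may pay $5$ under R1 or $3$ under R7a, but not both, since its end face contains adjacent black vertices only in R7a.
Through each white neighbor it may also pay $2$ under R4 or $10$ under R7c, but not both, since in R7c the would-be recipient $(0,1)$ of R4 is white.
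In a cluster on three vertices, R7c can use only the white neighbor on the face that contains the cluster.
So the leaf pays at most $25$ in general, and at most $17$ in such a cluster.
\end{proof}

Now let $b$ be a leaf that owns a private vertex $p$.
As in Figure~\ref{fig:conf}(d), write its end face as $b,p,q,t,s,n$ and the other face through $bp$ as $b,p,q',r,m,c$.
Let $s'$ be the third neighbor of $n$.
The flanks of $p$ are $t$ and $r$.
The \emph{cost} of $b$ is what it pays after R0, minus what it receives by R2, minus $5$ if $n$ is a hub.
So $b$ ends with charge $-10$ minus its cost.
Table~\ref{tab:leaf}, which is read off from the rules, lists every payment that $b$ can make.
Each line is paid at most once, because $b$ determines the recipient.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|p{3.1in}|}
\hline
Payment & Amount & $b$ & $p$ & Requires\\ \hline
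R1, R2, R7e & $5$ & & & $t,r$ black\\
R7d & $12$ & & & $t$ clustered, $r$ black\\ \hline
R4 & $2$ & & & $s'$ a single\\
R6 & $2$ & $(0,-2)$ & $(0,-1)$ & $t,r$ white\\ \hline
R5a & $13$ & $(-2,0)$ & $(-1,0)$ & $t$ a single, $r$ black; the target contains two adjacent black vertices\\
R5d & $13$ & $(3,1)$ & $(2,1)$ & $t$ a single, $r$ black; the target has just two black vertices, and they are nonadjacent\\
R5e & $13$ & $(1,0)$ & $(2,0)$ & $s$ an exposed single with outer neighbor $n$; $s'$ white; $q$ owned by a leaf\\ \hline
R7a & $3$ & $(-2,1)$ & $(-1,1)$ & $s$ a leaf of a skew cluster with center $t$\\
R7b & $10$ or $12$ & $(1,2)$ & $(1,1)$ & $s,r$ black, $t$ white; $q$ owned by an open vertex; the amount is $10$ if $s$ is a single\\
R7c & $10$ & $(-1,2)$ & $(-2,2)$ & $s$ a single; $s'$ owned by an open vertex\\ \hline
\end{tabular}
\caption{\label{tab:leaf}Payments by a leaf $b$ that owns $p$. Coordinates are those of the rule. The first two lines are the target payments.}
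\end{table}

\begin{lemma}\label{lem:leaf}
Let $b$ be a leaf that owns a private vertex.
\begin{itemize}
\item[(a)] Its cost is at most $20$. If the cost exceeds $15$, then $r$ is black and $b$ pays under both R5a and R7e, both R5d and R1, or both R7b and R7c.
\end{itemize}
If $r$ is white, then the following also hold.
\begin{itemize}
\item[(b)] The cost is at most $13$ unless $b$ pays under R6.
\item[(c)] If $b$ pays under neither R5e nor R7c, then the cost is at most $3$, and is at most $2$ unless $b$ pays under R7a.
\item[(d)] If $s'$ is black, then the cost is at most $2$, and is at most $0$ unless $s'$ is a single, $s$ is white, and $t$ is black.
\end{itemize}
\end{lemma}

\begin{proof}
If $s$ is black, then a payment under R4 makes $n$ a hub, so we may ignore it in (a)--(c).
There are four cases.

\emph{Both $s$ and $t$ are white.}
Then $b$ pays at most $4$, under R4 and R6, and receives at least $5$ by Lemma~\ref{lem:one}.

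\emph{Only $t$ is black.}
If $r$ is white, then only R4 is possible.
If $r$ is black, then $b$ may also make a target payment and pay under one of R5a and R5d.
By the conditions on $t$ and on the target, the only target payment compatible with R5a is R7e, and the only one compatible with R5d is R1.
These two pairs give at most $2+13+5$, and anything else gives at most $2+13$.

\emph{Only $s$ is black.}
The possible payments are R5e, R7b, R7c, and R6.
Here R5e excludes R7b, by the owner of $q$.
It also excludes R7c: the two neighbors of $s$ other than $n$ are links between singles in R5e, while in R7c one of them is adjacent to the skew cluster.
So the cost is at most $13+2$ if $r$ is white, where the $2$ comes from R6.
If $r$ is black, then the cost is at most $13$, or at most $10+10$ when both R7b and R7c are paid.

\emph{Both are black.}
Only R7a and, if $r$ is black, a target payment are possible.
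The cost is at most $3$ if $r$ is white, and at most $15$ otherwise.

This proves (a)--(c), and (d) when $s$ is white.
If $s$ and $s'$ are black and $r$ is white, then $n$ is a hub and $b$ pays at most $2+3$, so its cost is at most $0$.
\end{proof}

\subsection{Clusters}

\begin{lemma}\label{lem:large}
In a cluster with at least four vertices, possibly infinite, all charges can be made nonnegative by transfers over distance at most $4$.
\end{lemma}

\begin{proof}
Each leaf needs at most $30$.
A path on five vertices pays no toll, so its total charge is at least $3\cdot22-60>0$.
Suppose the cluster is not a path on four or five vertices.
A leaf adjacent to a branch vertex takes $30$ from it.
Any other leaf takes $15$ from its neighbor and $15$ from the next vertex.
An open or closed vertex is asked at most once, and it has at least $17$ after its toll, if any.
A branch vertex pays no more tolls than it has non-leaf neighbors.
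So it spends at most $30$ for each leaf neighbor and $15+5$ for each other neighbor, which is at most $90$.

It remains to show that a path on four vertices has nonnegative total charge.
Its two middle vertices have at least $50$ together.
If one is closed, this follows from $35+22>50$.
If both are open, place them at $(0,0)$ and $(1,0)$.
Then $(2,0)$ is a leaf or is private, so $(2,1)$ is white and $(0,1)$ is not full.
Thus $(0,0)$ keeps at least $25$, and by symmetry so does $(1,0)$.

So we are done unless some leaf $b$ has cost more than $15$.
For such a leaf, $r$ is black.
If $m$ is white, then $c$ is closed.
It does not pay under R5b, because in that rule the face through the payer, its link, and the recipient has no private vertex, whereas the face through $c,m,r$ contains $p$.
Hence $c$ has at least $46$ in place of the $35$ counted above, which covers the excess of $b$.

If $m$ is black, then the cluster is $b,c,m,r$.
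This rules out R7e, where $r$ would be $(-1,2)$ and have the further black neighbor $(0,2)$.
It also rules out R7c, where $c$ would be the branch vertex $(0,2)$.
By Lemma~\ref{lem:leaf}(a), $b$ pays under R5d and R1.
In the coordinates of R5, the vertex $(1,0)$ is a single and the other leaf is $(3,0)$.
If that leaf has no private vertex, then the total is at least $50-30-3$.
Otherwise its own vertices $n,s,s'$ are $(2,0),(1,0),(2,1)$.
It does not pay under R5e, since the face through $(-1,0),(0,0),(1,0)$ is not a triangle.
It does not pay under R7c, since $(2,1)$ is owned by a leaf.
As $(1,0)$ is a single, its cost is at most $10$, and the total is at least $50-30-20=0$.
\end{proof}

\begin{lemma}\label{lem:three}
Every cluster on three vertices has nonnegative total charge.
\end{lemma}

\begin{proof}
The cluster is $(-1,0),(0,0),(1,0)$, and it pays no toll.
If the leaf $(\pm1,0)$ is inward, then $s=(\pm3,0)$, $t=(\pm3,-1)$, $s'=(\pm2,1)$, and $r$ is white.
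If it is outward, then $s=(\pm2,-1)$, $t=(\pm3,-1)$, $s'=(0,-1)$, and $r=(\pm1,1)$.
In particular, $r$ can be black only if the center is closed.

If some leaf has no private vertex, then the total is at least $5+22-25$ or $5+35-30$, according as the center is open or closed.
So assume both leaves own private vertices.
If $(0,1)$ is a hub, then the total is at least $60-30-30$.

\medskip
\noindent\textbf{Case 1: $(0,1)$ is a link.}
Say $(1,1)$ is black and $(-1,1)$ is white.
We must show that the costs of the leaves and the payments of the center sum to at most $59-20=39$.
The center can pay only under R4, R5b, and R5c, since a closed payer in R7c lies in a larger cluster.
The left leaf has $r$ white.
If the center pays under neither R5b nor R5c, then the sum is at most $15+2+20$.

Otherwise we claim that $(-2,1)$ is black.
For R5c, it is the recipient.
For R5b, the recipient is $(1,1)$, and the vertices called $(1,-1)$, $(-1,-1)$, $(-2,-1)$, $(3,1)$ in R5 are here $(-1,0)$, $(-2,1)$, $(-3,1)$, $(3,0)$.
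If $(-2,1)$ were white, then $(-3,1)$ would be black and R5a would have applied.
This proves the claim.
The left leaf is therefore inward with $s'$ black, and its cost is at most $2$.

If the center pays under just one of R5b and R5c, then the sum is at most $2+13+20$.
If it pays under both, then $(3,0)$ is black, so the right leaf is inward.
That leaf does not pay under R6: the recipient would be $(0,-2),(1,-2),(2,-2)$, which is not pinched because $(-2,-1)$ is white.
By Lemma~\ref{lem:leaf}(b), the sum is at most $2+24+13=39$.

\medskip
\noindent\textbf{Case 2: the cluster is tight.}
Let $S$ be the sum of the costs of the leaves and the payments of the center.
We must show that $S$ is at most $7$ plus what the cluster receives by R6 and R7.
Both leaves have $r$ white.
We need two facts.

\emph{Fact 1. If a leaf pays under R5e or R7c, then the cluster is skew and this leaf is outward.}
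In the coordinates of R7c, the cluster is $(-1,2),(0,2),(1,2)$, the vertex $(1,1)$ is private, and $(-1,1)$ is not, as required.
In the coordinates of R5e, the center is $(1,-1)$.
Then $(0,-1)$ is a leaf or is owned by the center, so $(-1,-1)$ is white.
Since R5a did not apply, $(-2,-1)$ is white.
Hence $(0,-1)$ owns $(-1,-1)$ and is an inward leaf, while the payer $(1,0)$ owns $(2,0)$ and is outward.

\emph{Fact 2. Suppose the left leaf is inward and $(-2,1)$ is white.
Then this leaf and the center contribute at most $4$ to $S$.
If the cluster is skew and is paid by R7e, then they contribute at most $2$.}
Here $(-3,1)$ owns $(-2,1)$, so $(-3,2)$ or $(-4,1)$ is black.
The center can pay only under R6.
If it does, then $(-1,2),(0,2),(1,2)$ is a pinched cluster, so $(-3,2)$ is white.
By Fact 1 and Lemma~\ref{lem:leaf}(c), the leaf costs at most $2$, or at most $3$ if it pays under R7a.
If it does, then $(-3,0)$ is a leaf of a skew cluster and must own $(-4,0)$, so $(-4,1)$ is white.
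These two payments therefore exclude each other, which gives the bound $4$.
Either one makes $(-3,1)$ a leaf that is opposite a clustered vertex on its end face, so neither occurs when the cluster is paid by R7e.

\smallskip
\emph{Both leaves are inward.}
By Fact 1, each costs at most $3$.
If one of $(\pm2,1)$ is white, then $S\leq4+3$ by Fact 2 and symmetry.
If both are black, then the center pays at most $5$ and each leaf costs at most $2$.
By Lemma~\ref{lem:leaf}(d), both costs are positive only if the cluster is pinched.
So $S\leq7$, or else $S\leq9$ and the cluster receives $2$ by R6.

\emph{Both leaves are outward.}
Then $(\pm2,1)$ are white, so the center pays at most $2$.
Thus $S\leq7$ unless both leaves cost $3$.
In that event both pay under R7a, and $(0,-1)$ is white by Lemma~\ref{lem:leaf}(d).
The vertices $(\pm2,-1)$ are leaves of skew clusters and must own $(\pm2,-2)$, so $(\pm1,-2)$ are white.
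But then $(0,-1)$ has no black neighbor or is owned by a single, which is impossible.

\emph{The cluster is skew.}
The outward leaf costs at most $15$.
If $(-2,1)$ is black, then the center pays nothing, since $(2,1)$ is white, and Lemma~\ref{lem:leaf}(d) bounds the cost of the inward leaf.
If $(-2,1)$ is white, we use Fact 2.
This gives the following bounds.
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
$(-2,1)$ & Line of R7 & Bound on $S$ & Available\\ \hline
clustered & (a) & $15+0$ & $7+8$\\
a single & (b) or (c) & $15+2$ & $7+10$\\
white & (b) or (d) & $15+4$ & $7+12$\\
white & (e) & $15+2$ & $7+10$\\ \hline
\end{tabular}
\end{center}
In every row the available charge covers $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply R0--R7, make the transfers of Lemmas~\ref{lem:white} and~\ref{lem:large}, and share the charge of each three-vertex cluster equally among its vertices.
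By Lemmas~\ref{lem:white}, \ref{lem:large}, and~\ref{lem:three}, every vertex ends with nonnegative charge.
All amounts and distances are bounded, so Observation~\ref{obs:density} gives $\delta(X)\geq\frac{23}{55}$.
\end{proof}

\section{Conclusions and Open Questions}

The proof shows where these rules run out of charge.
A triangle with three links needs $15$, and may get exactly $13+2$.
In Case~1 of Lemma~\ref{lem:three}, a cluster with $39$ to spend may have to supply the $13$ three times.
Most other clusters keep a surplus that we never use.
It would be interesting to know whether a few more rules can move that surplus to the tight cases and narrow the gap between $\frac{23}{55}$ and $\frac{53}{126}$.

\end{document}
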